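\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}^{1,2}(\Omega)}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Brezis-Nirenberg type result]
{A short proof of the Brezis-Nirenberg type result \\ for mixed local and nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

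\begin{abstract}
We give a short proof of the existence and nonexistence theorem of Biagi, Dipierro,
Valdinoci and Vecchi for the critical problem driven by $-\Delta+(-\Delta)^s$, for both
linear and superlinear perturbations.

A tangent-line inequality shows directly that the weak limit of a minimizing sequence
solves the equation. The Brezis-Lieb Lemma, critical point theory and maximum principles
are not used.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the operator of mixed order $\LL=-\Delta+(-\Delta)^s$, with
$s\in(0,1)$, and the critical problem
\begin{equation}\label{eq:P}
\begin{cases}
\LL u=u^{2^*-1}+\lambda u^p & \text{in $\Omega$},\\
u\gneqq 0 & \text{in $\Omega$},\\
u\equiv 0 & \text{in $\R^n\setminus\Omega$}.
\end{cases}
\end{equation}
Here $n\geq3$, $2^*=\frac{2n}{n-2}$, $p\in[1,2^*-1)$, and $\Omega\subset\R^n$ is a
nonempty bounded open set, which need not be smooth or connected.

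With $-\Delta$ in place of $\LL$, this is the problem of Brezis and Nirenberg
\cite{BrNir}; the purely fractional version is treated in \cite{SerVal}. The mixed problem
was first studied by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. Our purpose is to
give simpler proofs of their Theorems~1.4 and~1.5, under the same hypotheses.

We denote by $\X$ the energy space of $\LL$, by $\rho$ its norm and by $\Sn$ the best
Sobolev constant. The first Dirichlet eigenvalues of $(-\Delta)^s$ and of $\LL$ are
$\lambda_{1,s}$ and $\lambda_1$ (see Section~\ref{sec:setting} for the definitions). We set
\begin{equation}\label{eq:lambdastar}
\D(v):=\rho(v)^2-\Sn\|v\|_{2^*}^2,\qquad
\lambda^*:=\inf_{v\in\X\setminus\{0\}}\frac{\D(v)}{\|v\|_2^2}.
\end{equation}
The main result concerns the \emph{linear} perturbation.

\begin{theorem}[{\cite[Theorem 1.4]{BDVV}}]\label{thm:linear}
Let $p=1$. Then $\lambda^*\in[\lambda_{1,s},\lambda_1)$, and \eqref{eq:P} has a solution
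for every $\lambda\in(\lambda^*,\lambda_1)$. Furthermore:
\begin{enumerate}
\item if $\lambda\geq\lambda_1$, then \eqref{eq:P} has no solution;
\item if $0<\lambda\leq\lambda_{1,s}$, then \eqref{eq:P} has no solution with
$\|u\|_{2^*}\leq\Sn^{(n-2)/4}$.
\end{enumerate}
\end{theorem}

Its counterpart for \emph{superlinear} perturbations reads as follows.

\begin{theorem}[{\cite[Theorem 1.5]{BDVV}}]\label{thm:super}
Let $p\in(1,2^*-1)$ and
\[
\kappa_{s,n}:=\min\{2-2s,\,n-2\},\qquad \beta_{p,n}:=n-\frac{(p+1)(n-2)}{2}.
\]
\begin{enumerate}
\item If $\kappa_{s,n}>\beta_{p,n}$, then \eqref{eq:P} has a solution for all $\lambda>0$.
\item In any case, \eqref{eq:P} has a solution for all sufficiently large $\lambda$.
\end{enumerate}
\end{theorem}

Let us recall how these results were obtained. In \cite{BDVV}, the proof of
Theorem~\ref{thm:linear} first identifies the best constant in the mixed Sobolev
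inequality. It then studies the infimum of the perturbed Sobolev quotient as a function of
$\lambda$, and shows that it is attained by means of \cite[Lemma~1.2]{BrNir}, that is,
through the Brezis-Lieb Lemma \cite{BrLi}. Assertion (1) relies on a strong maximum
principle. The proof of Theorem~\ref{thm:super} combines the Mountain Pass Theorem, a local
Palais-Smale condition, a weak maximum principle and an estimate of the Gagliardo seminorm
of a truncated bubble over four regions. The later works \cite{dSFV,Kh} also obtain
compactness from the Brezis-Lieb Lemma.

Here we never prove that a minimizing sequence $u_k$ converges strongly in $\X$. We compare
$u_k$ with $u_k+\varphi$, for a fixed test function $\varphi$, and replace the nonlinear
term by a \emph{tangent line}. The only term that does not pass to the weak limit then
cancels, and what remains is the equation. For $p=1$ the tangent line comes from H\"older's
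inequality. For $p>1$ it comes from the convexity of the potential energy as a function of
$u^2$, and Lemma~\ref{lem:tangent} takes the place of the Mountain Pass Theorem. As a
result, Theorem~\ref{thm:linear} is proved from the Sobolev inequality and the Rellich
Theorem in less than a page.

Several ingredients have earlier sources. Perturbing a minimizing sequence by a fixed
function, so as to find the equation of its weak limit, is a device of Brezis and Lieb
\cite{BrLi2}. The reason why the weak limit is not zero, and the test against the first
eigenfunction, are those of \cite{BrNir}. Convexity in $u^2$ goes back to Nehari
\cite{Ne}, and Lemma~\ref{lem:tangent} is a quantitative use of his idea, which we have not
found in this form. Formula \eqref{eq:lambdastar} appears, for $n=5$, in Khachnaoui
\cite[(1.2) and Lemma~2.1]{Kh}, and the bound
$\lambda_1-\Sn|\Omega|^{-2/n}$ in \eqref{eq:bounds} appears in \cite{dSFV}. Bubbles
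truncated in height, as in Lemma~\ref{lem:bubble}, are used for instance in \cite{MPSY}.

Finally, Gupta and Sreenadh \cite{GS} observed that the Aubin-Talenti function has infinite
Gagliardo seminorm when $n=3$ and $s\leq\frac12$, whereas the estimate in \cite{BDVV} uses
its finiteness. Lemma~\ref{lem:bubble} does not involve this seminorm, and it covers all
$n$ and $s$ at once.

\subsection{Plan of the paper}
Section~\ref{sec:setting} fixes the notation and lists the classical facts that we use.
In Section~\ref{sec:sobolev} we estimate $\D$ on truncated bubbles. This is needed only for
Theorem~\ref{thm:super}-(1), and it also gives Theorems~1.1 and~1.2 of \cite{BDVV}.
Theorems~\ref{thm:linear} and~\ref{thm:super} are proved in Section~\ref{sec:critical}.
We do not revisit \cite[Theorem~1.3]{BDVV}, a separate result on star-shaped sets with
$\lambda\leq0$.

\section{The functional setting}\label{sec:setting}

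We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$. As in \cite{BDVV}, the bilinear form of
$\LL$ is
\[
\langle u,v\rangle:=\int_{\R^n}\nabla u\cdot\nabla v\,dx
+\iint_{\R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy .
\]
Thus $\rho(u)^2:=\langle u,u\rangle=\|\nabla u\|_2^2+[u]_s^2$, where $[u]_s$ is the
Gagliardo seminorm. The Hilbert space $\X$ is the completion of $C_0^\infty(\Omega)$ for
the norm $\rho$. By the inequality $[u]_s\leq C\|u\|_{H^1(\R^n)}$ (see
\cite[Proposition~2.2]{DPV}) and the Poincar\'e inequality, it is just $H^1_0(\Omega)$,
with functions extended by zero and with an equivalent norm. We put
\[
\lambda_{1,s}:=\inf\frac{[v]_s^2}{\|v\|_2^2},\qquad
\lambda_1:=\inf\frac{\rho(v)^2}{\|v\|_2^2},
\]
where $v$ ranges over $C_0^\infty(\Omega)\setminus\{0\}$ or, equivalently, over
$\X\setminus\{0\}$. The constant $\Sn>0$ is the infimum of
$\|\nabla v\|_2^2/\|v\|_{2^*}^2$ over $H^1(\R^n)\setminus\{0\}$.

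\begin{definition}
A \emph{solution} of \eqref{eq:P} is a function $u\in\X$ such that $u\geq0$,
$u\not\equiv0$ and
\begin{equation}\label{eq:weak}
\langle u,\varphi\rangle=\int_\Omega(u^{2^*-1}+\lambda u^p)\,\varphi\,dx
\qquad\text{for all $\varphi\in\X$}.
\end{equation}
\end{definition}

By density, it is enough to check \eqref{eq:weak} for $\varphi\in C_0^\infty(\Omega)$. We
shall use three standard facts.

\begin{itemize}
\item[(a)] If $v\in\X$, then $|v|\in\X$ and $\rho(|v|)\leq\rho(v)$.
\item[(b)] (Rellich) A bounded sequence of nonnegative functions $u_k\in\X$ has a
subsequence that converges to some $u\geq0$ weakly in $\X$ and strongly in $L^r(\Omega)$
for all $r\in[1,2^*)$. In particular, $u_k^r\to u^r$ in $L^1(\Omega)$ for such $r$.
\item[(c)] If $v\in\X\setminus\{0\}$, then $\|\nabla v\|_2^2>\Sn\|v\|_{2^*}^2$.
\end{itemize}
To see why (c) is strict, note that in case of equality $|v|$ would minimize the Sobolev
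quotient on $\R^n$. It would then solve $-\Delta|v|=\mu|v|^{2^*-1}$ weakly in $\R^n$, with
$\mu>0$, and a test function equal to $1$ on $\Omega$ would give $v=0$.

\section{The deficit in the mixed Sobolev inequality}\label{sec:sobolev}

This section uses two more classical results. The first, due to Aubin \cite{Aubin} and
Talenti \cite{Talenti}, is that the functions
\[
U_\e(x):=\Big(\frac{\e}{\e^2+|x|^2}\Big)^{\frac{n-2}{2}}\qquad(\e>0)
\]
satisfy $\|\nabla U_\e\|_2^2=\Sn\|U_\e\|_{2^*}^2$. By scaling, neither side depends on $\e$.

The second is the Sobolev embedding
\begin{equation}\label{eq:HLS}
[v]_s\leq C\|\nabla v\|_q,\qquad q:=\frac{2n}{n+2-2s},
\end{equation}
for compactly supported $v\in H^1(\R^n)$. Indeed, in Fourier variables $[v]_s$ is a
constant multiple of $\|(-\Delta)^{-(1-s)/2}\nabla v\|_2$ (see \cite[Proposition~3.4]{DPV}),
and $(-\Delta)^{-(1-s)/2}$ maps $L^q$ boundedly into $L^2$ by the Hardy-Littlewood-Sobolev
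inequality \cite[Chapter~V, Theorem~1]{Stein}.

\begin{lemma}\label{lem:bubble}
Let $0<\gamma<\kappa_{s,n}$ and $p\geq1$. There are $C>0$ and, for small $\e>0$,
functions $v_\e\in\X$ such that
\[
\rho(v_\e)\leq C,\qquad \D(v_\e)\leq C\e^\gamma,\qquad
\|v_\e\|_{p+1}^{p+1}\geq C^{-1}\e^{\beta_{p,n}}.
\]
\end{lemma}

\begin{proof}
After a translation, $B_r(0)\subset\Omega$ for some $r>0$. Let $m_\e\leq C\e^{(n-2)/2}$ be
the value of $U_\e$ on $\partial B_r(0)$, and let $v_\e:=(U_\e-m_\e)_+\in H_0^1(B_r(0))$.
For small $\e$ we have $v_\e\geq\frac12(2\e)^{-(n-2)/2}$ in $B_\e(0)$, which gives the last
estimate.

Clearly $\|\nabla v_\e\|_2^2\leq\|\nabla U_\e\|_2^2=\Sn\|U_1\|_{2^*}^2$. Since
$v_\e\geq U_\e-m_\e$ in $\R^n$, H\"older's inequality gives
\[
\|U_1\|_{2^*}^{2^*-1}\|v_\e\|_{2^*}\geq\int_{\R^n}U_\e^{2^*-1}(U_\e-m_\e)\,dx
=\|U_1\|_{2^*}^{2^*}-m_\e\,\e^{\frac{n-2}{2}}\int_{\R^n}U_1^{2^*-1}\,dx .
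\]
The last integral is finite. Hence
\begin{equation}\label{eq:local}
\|v_\e\|_{2^*}\geq\|U_1\|_{2^*}-C\e^{n-2},\qquad
\|\nabla v_\e\|_2^2-\Sn\|v_\e\|_{2^*}^2\leq C\e^{n-2}\leq C\e^\gamma .
\end{equation}

It remains to show that $[v_\e]_s^2\leq C\e^\gamma$. As $\gamma<n-2$, we have
$(\e^2+|x|^2)^{n/2}\geq\e^{(n-2-\gamma)/2}|x|^{(n+2+\gamma)/2}$, and so
\[
|\nabla U_\e(x)|=\frac{(n-2)\,\e^{(n-2)/2}\,|x|}{(\e^2+|x|^2)^{n/2}}
\leq(n-2)\,\e^{\gamma/2}\,|x|^{-(n+\gamma)/2}.
\]
As $\gamma<2-2s$, the function $|x|^{-(n+\gamma)/2}$ belongs to $L^q(B_r(0))$. Thus
\eqref{eq:HLS} yields $[v_\e]_s\leq C\e^{\gamma/2}$.
\end{proof}

\begin{remark}
Every nonempty open set, bounded or not, contains a ball. Hence Lemma~\ref{lem:bubble} and
\eqref{eq:local} show that the infimum of $\rho(v)^2/\|v\|_{2^*}^2$ equals $\Sn$ on any such
set. It is not attained, because $\D(v)\geq[v]_s^2>0$ for $v\neq0$. These are Theorems~1.1
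and~1.2 of \cite{BDVV}; we shall not use them.
\end{remark}

\section{The critical problem for \texorpdfstring{$\LL$}{L}}\label{sec:critical}

\subsection{The linear case \texorpdfstring{$p=1$}{p=1}}
We write $\Q(u,v):=\langle u,v\rangle-\lambda\int_\Omega uv\,dx$ and $\Q(v):=\Q(v,v)$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The Sobolev and H\"older inequalities give
$[v]_s^2\leq\D(v)\leq\rho(v)^2-\Sn|\Omega|^{-2/n}\|v\|_2^2$. Therefore
\begin{equation}\label{eq:bounds}
\lambda_{1,s}\leq\lambda^*\leq\lambda_1-\Sn|\Omega|^{-2/n}<\lambda_1 .
\end{equation}

\textsc{Case I: $\lambda^*<\lambda<\lambda_1$.}
Let $m:=\inf\{\Q(v):v\in\X,\ \|v\|_{2^*}=1\}$. The inequality $\lambda>\lambda^*$ says
exactly that $m<\Sn$. Since $\Q(v)\geq(1-\lambda/\lambda_1)\rho(v)^2$, we have $m>0$, and
minimizing sequences are bounded. By (a) and (b), there is a minimizing sequence
$u_k\geq0$ that converges to some $u\geq0$ as in (b). This limit is not zero, because
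\[
m<\Sn\leq\rho(u_k)^2=\Q(u_k)+\lambda\|u_k\|_2^2\longrightarrow m+\lambda\|u\|_2^2 .
\]

Let $\varphi\in C_0^\infty(\Omega)$. Since $\|u_k\|_{2^*}=1$, H\"older's inequality gives
$\|u_k+\varphi\|_{2^*}\geq1+\int_\Omega u_k^{2^*-1}\varphi\,dx$. Using $a^2\geq2a-1$, we get
\[
\Q(u_k)+2\Q(u_k,\varphi)+\Q(\varphi)\geq m\|u_k+\varphi\|_{2^*}^2
\geq m+2m\int_\Omega u_k^{2^*-1}\varphi\,dx .
\]
As $k\to\infty$, the terms $\Q(u_k)$ and $m$ cancel, and (b) leaves
\[
2\Q(u,\varphi)+\Q(\varphi)\geq2m\int_\Omega u^{2^*-1}\varphi\,dx .
\]
Replacing $\varphi$ by $t\varphi$, dividing by $|t|$ and letting $t\to0^\pm$, we find
$\Q(u,\varphi)=m\int_\Omega u^{2^*-1}\varphi\,dx$. Hence $m^{(n-2)/4}u$ solves
\eqref{eq:P}.

\medskip
\textsc{Case II: $\lambda\geq\lambda_1$.}
By (a) and (b), the infimum $\lambda_1$ is attained by some $\psi\gneqq0$, and so
$\langle\psi,v\rangle=\lambda_1\int_\Omega\psi v\,dx$ for all $v\in\X$. If $u$ is a
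solution, then \eqref{eq:weak} with $\varphi=\psi$ gives
\[
\int_\Omega u^{2^*-1}\psi\,dx=(\lambda_1-\lambda)\int_\Omega u\psi\,dx\leq0 .
\]
Thus $u\psi=0$ a.e. The gradient of a Sobolev function vanishes a.e.\ on its zero set, so
also $\nabla u\cdot\nabla\psi=0$ a.e. We reach the contradiction
\[
0=\lambda_1\int_\Omega u\psi\,dx=\langle u,\psi\rangle
=-2\iint_{\R^{2n}}\frac{u(x)\psi(y)}{|x-y|^{n+2s}}\,dx\,dy<0 .
\]

\medskip
\textsc{Case III: $0<\lambda\leq\lambda_{1,s}$.}
If $u$ is a solution, then \eqref{eq:weak} with $\varphi=u$ and (c) give
\[
\|u\|_{2^*}^{2^*}=\|\nabla u\|_2^2+[u]_s^2-\lambda\|u\|_2^2
\geq\|\nabla u\|_2^2>\Sn\|u\|_{2^*}^2,
\]
that is, $\|u\|_{2^*}>\Sn^{(n-2)/4}$.
\end{proof}

\subsection{The superlinear case \texorpdfstring{$1<p<2^*-1$}{1<p<2*-1}}
Fix $\lambda>0$ and set
\[
F(t):=\frac{|t|^{2^*}}{2^*}+\frac{\lambda|t|^{p+1}}{p+1},\qquad
V(t):=|t|^{2^*-2}+\lambda|t|^{p-1},
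\]
\[
\J(v):=\frac12\rho(v)^2-\int_\Omega F(v)\,dx,\qquad
c:=\inf_{v\in\X\setminus\{0\}}\ \max_{t\geq0}\J(tv).
\]
For $v\neq0$ the maximum exists, since $\J(tv)\to-\infty$ as $t\to\infty$. By the Sobolev
inequality, $\J$ has a positive lower bound on a small sphere centered at $0$. Hence $c>0$.

The next lemma plays the role that H\"older's inequality had in Case~I.

\begin{lemma}\label{lem:tangent}
Let $u\in\X$ satisfy $\rho(u)^2=\int_\Omega V(u)u^2\,dx$ and $\J(u)\geq c$. Then
\[
\int_\Omega V(u)\,w^2\,dx\leq\frac{\J(u)}{c}\,\rho(w)^2\qquad\text{for all $w\in\X$}.
\]
\end{lemma}

\begin{proof}
Let $w\neq0$. Both sides are quadratic in $w$, so we may rescale $w$ to have
$\J(w)\geq c$. In particular, $\frac12\rho(w)^2\geq c$. The function
$\sigma\mapsto F(\sqrt\sigma)$ is convex, with derivative $\frac12V(\sqrt\sigma)$, and so
\[
\tfrac12V(u)(w^2-u^2)\leq F(w)-F(u).
\]
Integrating and using the assumptions on $u$, we obtain
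\begin{align*}
\frac12\int_\Omega V(u)w^2\,dx&\leq\int_\Omega F(w)\,dx+\J(u)
\leq\frac12\rho(w)^2+\J(u)-c\\
&\leq\frac12\rho(w)^2\Big(1+\frac{\J(u)-c}{c}\Big).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:alternative}
There is $K=K(n,p)>0$ such that, if \eqref{eq:P} has no solution, then
\begin{equation}\label{eq:obstruction}
\lambda\|v\|_{p+1}^{p+1}\leq K\rho(v)^{p-1}\,\D(v)\qquad\text{for all $v\in\X$}.
\end{equation}
\end{proposition}

\begin{proof}
By (a), we can choose $u_k\geq0$ with $c\leq\J(u_k)=\max_{t\geq0}\J(tu_k)\to c$. The
derivative of $t\mapsto\J(tu_k)$ vanishes at $t=1$. Thus
\begin{gather}
\rho(u_k)^2=\int_\Omega V(u_k)u_k^2\,dx
=\|u_k\|_{2^*}^{2^*}+\lambda\|u_k\|_{p+1}^{p+1},\label{eq:nehari}\\
\J(u_k)=\frac1n\|u_k\|_{2^*}^{2^*}
+\lambda\Big(\frac12-\frac1{p+1}\Big)\|u_k\|_{p+1}^{p+1}.\label{eq:energy}
\end{gather}
It follows that $u_k$ is bounded in $\X$, and we may assume that it converges to some
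$u\geq0$ as in (b).

Let $\varphi\in C_0^\infty(\Omega)$. We apply Lemma~\ref{lem:tangent} to $u_k$ and
$w=u_k+\varphi$. Since $w^2\geq u_k^2+2u_k\varphi$ and $\J(u_k)/c\to1$, we get
\[
\rho(u_k)^2+2\int_\Omega V(u_k)u_k\varphi\,dx
\leq\rho(u_k)^2+2\langle u_k,\varphi\rangle+\rho(\varphi)^2+o(1).
\]
We cancel $\rho(u_k)^2$, let $k\to\infty$ and replace $\varphi$ by $t\varphi$, as in
Case~I. This shows that $u$ satisfies \eqref{eq:weak}.

Suppose now that \eqref{eq:P} has no solution. Then $u=0$, and so $\|u_k\|_{p+1}\to0$. By
\eqref{eq:nehari} and \eqref{eq:energy}, both $\rho(u_k)^2$ and $\|u_k\|_{2^*}^{2^*}$ tend
to $nc>0$. The Sobolev inequality gives $\Sn(nc)^{2/2^*}\leq nc$, that is,
\[
c\geq E:=\frac1n\Sn^{n/2}=\max_{t\geq0}\Big(\frac{\Sn t^2}{2}-\frac{t^{2^*}}{2^*}\Big).
\]
Both sides of \eqref{eq:obstruction} are homogeneous of degree $p+1$, so it suffices to
consider $v$ with $\J(v)\geq E$. For such $v$ we have $\rho(v)^2\geq2E$ and
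\[
E\leq\J(v)\leq E+\frac12\D(v)-\frac{\lambda}{p+1}\|v\|_{p+1}^{p+1}.
\]
This proves \eqref{eq:obstruction} with $K=\frac{p+1}{2}(2E)^{(1-p)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
For any fixed $v\neq0$, inequality \eqref{eq:obstruction} fails when $\lambda$ is large.
By Proposition~\ref{prop:alternative}, this proves (2).

For (1), choose $\gamma\in(\beta_{p,n},\kappa_{s,n})$. Applied to the functions $v_\e$ of
Lemma~\ref{lem:bubble}, inequality \eqref{eq:obstruction} would give
$\lambda\leq C\e^{\gamma-\beta_{p,n}}$ for all small $\e$. This is false for every
$\lambda>0$, so \eqref{eq:P} has a solution.
\end{proof}

\end{document}
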